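# Exact Theory of Money and Fashion Fluctuations at Long Memory

Claude

*Autonomous unpublished manuscript*

**Abstract:** We solve the need and greed market of Donangelo, Hansen, Sneppen and Souza in the limit of long memory. For any number of agents and products, demand converges to the unique maximum of an explicit polynomial. The scarcest product becomes money, and it takes the whole demand exactly when every other supply exceeds its own by at least $N_{ag}-1$ units. For large, rich markets we obtain the demand shares and their fluctuations in closed form. The fluctuations converge to fractional Brownian motion with Hurst exponent exactly $3/4$.

&nbsp;

A good can be worth having because one lacks it, or because somebody else is likely to ask for it. The second reason feeds on itself, and may explain how a barter economy acquires fashions and eventually money.

Donangelo and Sneppen [1], building on Yasutomi [2], captured these two motives, "need" and "greed", in a minimal model. Simulations by Donangelo, Hansen, Sneppen and Souza [3] showed that demand concentrates on a few products, one of which acts as money, and that it fluctuates with a Hurst exponent of 0.65 to 0.7. To our knowledge neither phenomenon has been derived from the trading rules. Here we derive both in the limit of long memory. We determine which product becomes money, what share of the demand it takes, and the exact exponent.

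The market has $N=N_{ag}\ge2$ agents and $P=N_{pr}\ge2$ products. Agent $i$ holds $n_{ia}$ units of product $a$, and $U=N_{unit}$ units in all. It also keeps a list of $m=N_{mem}$ past requests, in which $a$ appears $T_{ia}$ times. Initially the entries are independent and uniform. Each pair of agents meets at rate $1/(N-1)$, so time is measured in encounters per agent.

At an encounter each agent names one product. An agent that lacks something names one of its missing products at random (need). Its partner records this request and forgets its own oldest entry. An agent that lacks nothing names $a$ with probability $p_{ia}=T_{ia}/m$ (greed). If each holds what the other has named, they swap one unit, and otherwise there is no trade.

As in the basic version of Ref. [1], only need requests are recorded, whether or not a trade follows. The published descriptions leave some details of an encounter open. Our convention is that a needy agent names a single product and does not fall back on greed.

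The demand for $a$ is $D(a)=\sum_iT_{ia}$. Its monetary value $M(a)$ is the number of agents whose list contains no product more often than $a$. The supplies $S_a=\sum_in_{ia}$ are conserved. Putting $k=U-P+1$, we assume

$$N\le S_a\le (N-1)k\qquad\text{for all }a. \tag{1}$$

Thus there is enough of each product to go round, but each can run out. For the sizes $N=P=50$, $U=100$ of Ref. [3], this reads $50\le S_a\le2499$, with mean supply 100.

Let $\Omega(y)$ be the number of $N\times P$ tables of nonnegative integers with all row sums $k$ and with column sums $y$. Put $R_a=S_a-N$, and define

$$Z(p)=\sum_{c_1+\dots+c_P=N}\frac{N!}{c_1!\cdots c_P!}\;p_1^{c_1}\cdots p_P^{c_P}\;\Omega(R+c). \tag{2}$$

This polynomial decides the outcome of the competition between products.

**Theorem 1.** *$Z$ has a unique maximum $p^*$ on the simplex of probability vectors, and for every $\epsilon>0$,*

$$\lim_{s\to\infty}\limsup_{m\to\infty}\ \Pr\Big(\max_{i,a}|p_{ia}(sm)-p_a^*|>\epsilon\Big)=0 .$$

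*(i) Equal supplies give equal shares. If $S_a<S_b$, then either $p^*_a>p^*_b$ or both shares vanish. In particular, a product scarcer than all others has $M(a)=N$ in this limit.*

*(ii) $p_a^*=1$ if and only if $S_b\ge S_a+N-1$ for every $b\ne a$.*

The proof starts from the observation that trade with frozen memories obeys detailed balance. Let $\mathcal X$ be the set of stock tables in which no agent lacks more than one product.

**Lemma 1.** *Freeze the $p_{ia}$ at any positive values. Then $\mathcal X$ is the only recurrent class of the stocks, and on it they are reversible with weights*

$$\mu_p(n)\propto\prod_{i,a}p_{ia}^{\max(n_{ia},1)} . \tag{3}$$

*Proof.* A needy agent that trades fills one gap and opens at most one, so $\mathcal X$ is closed.

Every table leads to one without zeros. To see this, take an agent $i$ with the smallest positive number of missing products, and let $a$ be one of them. By (1), some agent $j$ has $n_{ja}\ge2$. If $j$ lacks nothing, it may name a product that $i$ holds twice, and one exists because $U\ge P$. Otherwise, by the choice of $i$, agent $j$ lacks a product that $i$ holds, and may name it. Either swap lowers the number of zeros.

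Any two distinct tables $n,n'$ without zeros are connected. Choose $i,a,b,j$ with $n_{ia}>n'_{ia}$, $n_{ib}<n'_{ib}$ and $n_{jb}>n'_{jb}$. If $i$ gives $a$ to $j$ in exchange for $b$, no zero appears and the $\ell^1$ distance to $n'$ decreases.

For detailed balance, let $e_a$ be a unit vector. The factor of agent $i$ in (3), multiplied by the probability that $i$ names $a$, equals

$$\mathbf 1\{n_i+e_a\text{ has no zero}\}\ \prod_b p_{ib}^{(n_i+e_a)_b}.$$

The flux of a swap in which $i$ receives $a$ and $j$ receives $b\ne a$ therefore depends on these two agents only through $n_i+e_a$ and $n_j+e_b$. Positivity of these vectors already guarantees that both goods are available. The reverse swap has the same two vectors, and hence the same flux. ∎

Suppose now that all agents share one memory $p$, and let $L_a$ be the number of agents that lack $a$. Since supplies are fixed, (3) becomes

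$$\mu_p(n)=\frac1{Y(p)}\prod_ap_a^{L_a},\qquad Y(p)=\sum_{n\in\mathcal X}\prod_ap_a^{L_a}. \tag{4}$$

Condition (1) allows a table without zeros. It also allows, for each $a$, a table whose only zero lies in column $a$: after one unit is set aside in every other cell, the remaining $S_a-N+1$ units of $a$ fit into the other rows, which have room for $(N-1)(k-1)$. Thus $Y\ge1$ and $\partial_aY\ge1$ on the closed simplex.

**Lemma 2.** *On the simplex, $Y=Z$ and $\log Z$ is concave. Moreover, for nonnegative $y$ with sum $Nk-1$, the difference $\Omega(y+e_a)-\Omega(y+e_b)$ has the same sign (positive, zero or negative) as $y_b-y_a$.*

*Proof.* The weight of row $i$ in (4) equals $\sum_ap_a\mathbf 1\{n_i+e_a\text{ has no zero}\}$. Expand the product over rows, calling $a_i$ the index chosen in row $i$, and write

$$n_i=u_i+(1,\dots,1)-e_{a_i}. \tag{5}$$

Then $u$ is an arbitrary nonnegative table with row sums $k$ and column sums $R+c$, where $c_a$ counts the rows with $a_i=a$. This gives $Y=Z$.

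For concavity we use the Lorentzian polynomials of Brändén and Huh [4]. Let $\mathcal N$ be the linear map $x^y\mapsto x^y/\prod_a y_a!$. Three facts are needed:

- Powers of $x_1+\dots+x_P$ are Lorentzian.
- If $\mathcal N(g)$ and $\mathcal N(g')$ are Lorentzian, so is $\mathcal N(gg')$ [4, Corollary 3.8].
- Every nonzero partial derivative, of any order, of a Lorentzian polynomial is log-concave on the positive orthant [4, Theorem 2.30].

Let $h$ be the sum of all monomials of degree $k$. Then $\mathcal N(h)=(\sum_a x_a)^k/k!$ and $h^N=\sum_y\Omega(y)x^y$. Hence $Z=N!\,\partial_1^{R_1}\cdots\partial_P^{R_P}\mathcal N(h^N)$ is log-concave.

For the last claim, symmetry lets us assume $y_a<y_b$. Fix all other columns, leaving $\rho_i$ units in row $i$. Filling columns $a$ and $b$ amounts to choosing the magnetic numbers of $N$ spins of sizes $\rho_i/2$. The difference of the two counts is the multiplicity of total spin $(y_b-y_a-1)/2$, and so is nonnegative.

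The other columns can be chosen so that the $\rho_i$ differ by at most one. The largest spin then exceeds the sum of the rest by at most $1/2$. By the Clebsch–Gordan rule, every total spin from $\sum_i\rho_i/2$ down to $0$ or $1/2$ occurs, and the difference is positive. ∎

*Proof of Theorem 1.* We first locate the maximum. Differentiating (2) gives

$$\partial_aZ-\partial_bZ=N\,\mathbb E\big[\Omega(R+c+e_a)-\Omega(R+c+e_b)\big], \tag{6}$$

where $c$ is multinomial with $N-1$ trials and probabilities $p$. If $S_a\le S_b$ and $p_a=0<p_b$, Lemma 2 makes (6) positive. Hence the supports of the maxima of $Z$ on any given face of the simplex are nested.

Suppose a face had two maxima. By concavity $Z$ would be constant between them, and, being a polynomial, on the whole line through them. The two points where this line leaves the face would be maxima whose supports are not nested. So every face has exactly one maximum.

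Uniqueness and symmetry give equal shares to equal supplies. Next let $S_a<S_b$, and let $\tilde c$ be $c$ with entries $a$ and $b$ interchanged. By Lemma 2, $\Omega(R+c)>\Omega(R+\tilde c)$ whenever $c_a>c_b$. Pair these terms in (2). If $p_a<p_b$, interchanging the two shares increases $Z$. If $p_a=p_b>0$, then $\partial_aZ>\partial_bZ$. Neither can happen at $p^*$, which proves (i).

By concavity, $p^*=e_a$ exactly when (6) is nonnegative at $e_a$ for every $b$. There $c=(N-1)e_a$, and Lemma 2 gives (ii).

We now take the long-memory limit. Let $\mathcal L_p$ be the frozen generator and $g$ any function of the stocks. By Lemma 1, the equation $\mathcal L_p\chi_p=g-\langle g\rangle_p$ has a solution that is Lipschitz in $p$ on compact sets of positive memories. An encounter changes $p$ by $O(1/m)$. As long as $p$ stays in such a set, Dynkin's formula for $\chi_{p(t)}(n(t))$ gives

$$\int_0^t\big[g(n(t'))-\langle g\rangle_{p(t')}\big]dt'=\text{martingale}+O(1),\qquad t\le sm. \tag{7}$$

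The martingale has bounded jumps at a bounded rate, so it is of order $\sqrt m$.

Let $mA_{ia}(s)$ be the number of requests for $a$ recorded by $i$ up to time $sm$, and put $\sigma_i=\sum_aA_{ia}$. These counts have bounded rates, so the $A_{ia}$ are tight. By (7), every limit satisfies

$$\frac{dA_{ia}}{ds}=\frac1{N-1}\sum_{j\ne i}\mu_p(n_{ja}=0),\qquad p_{ia}=\frac1P+A_{ia}-\Phi_{ia}(\sigma_i). \tag{8}$$

Here $m\Phi_{ia}(\sigma)$ counts $a$ among the first $\sigma m$ entries that $i$ forgets. This function is 1-Lipschitz, equals $\sigma/P$ for $\sigma\le1$, and is continued by $\Phi_{ia}(1+\sigma_i)=1/P+A_{ia}$.

Since $d\sigma_i/ds\le1$, the forgotten part is known one unit of $s$ in advance. On each unit interval, (8) is then a Lipschitz ordinary differential equation. Its solution is unique, and so is the same for all agents.

Put $L=\sum_aL_a$. The common clock $\sigma$ runs at speed $\langle L\rangle_p/N$, which is bounded below because $\partial_aY\ge1$. In terms of this clock,

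$$p(\sigma)=\int_{\sigma-1}^{\sigma}r(u)\,du,\qquad r_a=\frac{\langle L_a\rangle_p}{\langle L\rangle_p}=\frac{p_a\,\partial_aY}{\sum_bp_b\,\partial_bY}\quad(\sigma>0), \tag{9}$$

with $r_a=1/P$ for $\sigma\le0$. All $p_a$ and $r_a$ remain positive. The restriction to a compact set in (7) is therefore harmless on any finite interval of $s$.

It remains to show that $p(\sigma)\to p^*$. Consider the bounded function

$$W(\sigma)=\int_0^1(1-v)\log Z(r(\sigma-v))\,dv .$$

Using concavity of $\log Z$, and then Jensen's inequality for $Y(r)/Y(p)=\langle\prod_a(r_a/p_a)^{L_a}\rangle_p$, we find

$$W'=\log Z(r)-\int_{\sigma-1}^\sigma\log Z(r(u))\,du\ \ge\ \log\frac{Z(r)}{Z(p)}\ \ge\ \langle L\rangle_p\sum_ar_a\log\frac{r_a}{p_a}.$$

By Pinsker's inequality $|r-p|^2$ is integrable. It is also Lipschitz in $\sigma$, so $r-p\to0$.

A point with $r=p$ is a critical point of $Z$ on the face given by its support, and hence the maximum on that face. There are finitely many such points, so the continuous path $p(\sigma)$ converges to one of them.

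If this point were not $p^*$, concavity would give a product $b$ with limiting share zero and $\partial_bY>\sum_ap_a\partial_aY$ there. Then $r_b\ge p_b$ for all large $\sigma$. The positive quantity $\int_0^1(1-v)r_b(\sigma-v)dv$ has derivative $r_b-p_b$, so it could not tend to zero. This contradicts $r_b\to0$. ∎

At long memory, therefore, the choice of money is already contained in the random endowment. A deficit of one unit suffices to make a product everybody's favourite, whereas exactly equal supplies give equal limiting demands.

We next turn to large, rich markets. We keep $P$ fixed and let $N,U\to\infty$ with

$$(P-1)N/U\to\kappa\in(0,\infty),\qquad S_a/N-U/P\to\eta_a . \tag{10}$$

Condition (1) then holds for large $N$.

**Theorem 2.** *In the limit (10), $p_a^*$ tends to*

$$\alpha_a=\max(\Lambda-\eta_a,\,0), \tag{11}$$

*where $\Lambda$ is fixed by $\sum_a\alpha_a=1$.*

Demand thus fills the supply deficits up to a common level, and products above that level are forgotten.

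For the random endowment of Ref. [3], the central limit theorem gives $\eta_a=(\xi_a-\bar\xi)\sqrt{(P-1)/(\kappa P)}$, where the $\xi_a$ are independent standard Gaussians and $\bar\xi$ is their average. By Theorem 1(ii), the probability of a monopoly tends to the probability that the two smallest $\xi_a$ are at least $\sqrt{\kappa P/(P-1)}$ apart.

*Proof.* Let $Q_N(y)$ be the law of a sum of $N$ independent vectors, each uniform on the nonnegative integer vectors with sum $k$. It is proportional to $\Omega(y)$. Let $\varphi(\theta)$ be the characteristic function of one centred vector, with $\theta_P=0$ and the other components in $[-\pi,\pi]$.

Choose $a$ with $|\theta_a|$ largest, and condition on all coordinates except $a$ and $P$. Coordinate $a$ is then uniform on an interval, whose length is at least $k/2$ with probability bounded below. This gives, for some $c_0>0$,

$$|\varphi(\theta)|\le1-c_0\min(1,k^2|\theta|^2).$$

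In the Fourier integral for $Q_N$, the region $k|\theta|>1$ therefore contributes $O(e^{-c_0N})$, which is negligible since $k$ is of order $N$.

In the remaining region substitute $\theta=z/(k\sqrt N)$. Then $\varphi^N$ tends to a nondegenerate Gaussian in $z$, under a Gaussian bound. If $y$ is within $O(N)$ of the mean, the phase is $O(|z|\sqrt N/k)$ and tends to zero. A second difference along $v=e_a-e_b$ inserts the factor $-4\sin^2(\theta\cdot v/2)$. Dominated convergence gives, uniformly in such $y$ and for each fixed $\ell\ge0$,

$$Q_{N-\ell}(y)=B\,(1+o(1)), \tag{12}$$

$$Q_N(y+v)-2Q_N(y)+Q_N(y-v)=-B'(1+o(1)). \tag{13}$$

The positive numbers $B,B'$ depend on the market size only. For $B'$ this uses the permutation symmetry of $Q_N$.

Along a line in direction $v$, the difference $Q_N(y+e_a)-Q_N(y+e_b)$ is odd in $y_b-y_a$. Summing (13) from the mirror image of $y$ to $y$ shows that it equals $\frac12B'(y_b-y_a)(1+o(1))$. Consequently (6) is a positive multiple of

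$$(\eta_b+p_b)-(\eta_a+p_a)+o(1),$$

uniformly in $p$. Every limit point of $p^*$ thus has $\eta_a+p_a=\min_b(\eta_b+p_b)$ on its support. This is (11). ∎

We now come to the fluctuations. As in a Hurst analysis of a long run, we choose a time $t_0$ uniformly in $[0,sm]$ and follow the change of demand from then on. Write

$$\gamma_b=\alpha_b(1-\alpha_b),\qquad f(x)=e^{-x}[I_0(x)+I_1(x)],$$

where $I_0$ and $I_1$ are modified Bessel functions.

**Theorem 3.** *Suppose $0<\alpha_a<1$. Take $m\to\infty$, then $s\to\infty$, and then the limit (10). The finite-dimensional distributions of $D(a,t_0+t)-D(a,t_0)$ converge to those of a centred process $X(t)$ with stationary increments and*

$$\langle X(t)^2\rangle=2\kappa\sum_b(\delta_{ab}-\alpha_a)^2\alpha_b\Big[t+\alpha_b\int_0^t(t-u)f(2\gamma_bu)\,du\Big]. \tag{14}$$

*For $q\ge2$, its $q$-th cumulant is $(K_q+o(1))\,t^{(q+1)/2}$ as $t\to\infty$, where*

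$$K_q=\frac{\kappa\,q!}{\Gamma\!\left(\frac{q+3}2\right)}\sum_b(\delta_{ab}-\alpha_a)^q\,\alpha_b\Big(\frac{\alpha_b}{1-\alpha_b}\Big)^{(q-1)/2}. \tag{15}$$

*As $\tau\to\infty$, the process $\tau^{-3/4}X(\tau t)/\sqrt{K_2}$ converges in law, on compact time intervals, to standard fractional Brownian motion with $H=3/4$.*

*Proof.* The demand changes through what is recorded and what is forgotten. We treat the second contribution first.

*Forgotten entries.* Keep the market size fixed. By (7) and Theorem 1, the first two limits give stocks with law $\mu_{p^*}$ at time $t_0$, and memories frozen at $p^*$ over any bounded window.

Let $\omega_i$ be the indicator that the oldest entry of agent $i$ at time $t_0$ is $a$, minus $p_a^*$. Let $\bar\omega_i$ be the average of the same quantity over its $\ell$ oldest entries. We claim that $\mathbb E\,\omega_i\omega_j\to0$ for $i\ne j$.

Apply the ergodic theorem for the frozen chain at the moment any given entry is recorded. For large $\ell$, after $m\to\infty$, the next $\ell$ entries have a composition close in mean to the current value of $r$. Given the past, an entry remains the oldest for a time of bounded mean. Atypical blocks are therefore oldest during only a small fraction of the run. Since $r(\sigma)\to p^*$, we have $\mathbb E|\bar\omega_i|\to0$ when $m$, $\ell$ and $s$ tend to infinity in this order.

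Now condition on the state at time $t_0-w$. As $m\to\infty$, the next $w$ time units follow the frozen chain, and the forgotten entries are read from known lists. Consider encounters in which $i$ lacks nothing and names the one product that its partner lacks. They produce no trade, and their only effect is to advance the list of $i$.

Given the stock trajectory and all other encounters, the number of these is Poisson. Its mean diverges in probability as $w\to\infty$, by ergodicity and (1). A Poisson law of large mean is almost invariant, in total variation, under shifts smaller than $\ell$. We may thus shift the list of $i$ by any such amount while keeping that of $j$ in place. Hence $\mathbb E\,\omega_i\omega_j-\mathbb E\,\bar\omega_i\omega_j\to0$, and the claim follows.

The fraction of agents whose oldest entry is $a$ consequently differs from $p_a^*$ by at most $1/N$ in limiting mean square. In the limit (10) this fraction tends to $\alpha_a$.

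*Recorded entries.* By (5), $\mu_{p^*}$ is the law of independent uniform vectors $u_i$ and independent indices $a_i$ with law $p^*$, conditioned on the supplies. By (12), the conditioning changes the joint probabilities of any fixed number of rows by a uniform factor $1+o(1)$.

Without conditioning, $\Pr(u_{ib}=\ell)$ is at most $(P-1)/U$, and is asymptotic to this value for fixed $\ell$. Two small coordinates in one row have probability $O(U^{-2})$. By convergence of factorial moments, the numbers of agents with $n_{ib}=\ell$ tend to independent Poisson variables, with means

$$\kappa\alpha_b\quad(\ell=0),\qquad\kappa\quad(\ell\ge1). \tag{16}$$

Fix a time window $[0,T]$ after $t_0$. An agent whose smallest stock is $\ell$ needs at least $\ell$ encounters before it lacks anything. The expected number of agents that start above level $\ell_0$ and become needy is therefore at most a constant times $\sum_{\ell>\ell_0}\Pr(\mathrm{Poisson}(T)\ge\ell)$. This vanishes as $\ell_0\to\infty$, uniformly in $N$.

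The agents that start at or below $\ell_0$ have a tight total number of encounters. With probability tending to one, their partners are distinct and do not belong to this group. Up to the error just bounded, those partners lack nothing and have received no earlier request in the window.

In the limit, then, the agents short of product $b$ perform independent walks, started from (16). From a level $\ell\ge1$ a walker steps up or down, each at rate $\gamma_b$. At level 0 it makes requests at rate 1, and each request moves it to level 1 with probability $1-\alpha_b$.

The partner is chosen uniformly. Each request thus changes $D(a)$ by $\delta_{ab}-\beta$, where the $\beta$ are independent Bernoulli variables of mean $\alpha_a$. We define $X(t)$ as the sum of these changes up to time $t$.

The intensities (16) are reversible for the walk, so $X$ has stationary increments and requests for $b$ occur at mean rate $\kappa\alpha_b$. The mean of $X$ is $\kappa t\sum_b\alpha_b(\delta_{ab}-\alpha_a)=0$.

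*Cumulants.* Products with $\alpha_b=0$ do not contribute. For the others, a walker is at level 0 just after a request with probability $\alpha_b$, and otherwise at level 1, independently of its past. Let $G_b(t)$ be its probability of being at level 0 a time $t$ later.

The Laplace transform $\zeta(\lambda)$ of the passage time from 1 to 0 is the root in $(0,1)$ of $\gamma_b(1-\zeta)^2=\lambda\zeta$. Decomposing at returns to 0 gives

$$\hat G_b(\lambda)=\frac{\alpha_b+(1-\alpha_b)\zeta}{\lambda+(1-\alpha_b)(1-\zeta)}=\frac{\alpha_b(1-\zeta)}{\lambda}.$$

This inverts to $G_b(t)=\alpha_bf(2\gamma_bt)$. As $\lambda\to0$, we have $\hat G_b\sim[\alpha_b/(1-\alpha_b)]^{1/2}\lambda^{-1/2}$.

Let $F_{b,q}(t)$ be the $q$-th factorial moment of the number of requests made by one walker, summed over starting levels with the weights (16). The renewal property gives

$$\hat F_{b,q}(\lambda)=q!\,\kappa\alpha_b\,\hat G_b(\lambda)^{q-1}/\lambda^2 . \tag{17}$$

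A cumulant of a Poisson sum is the corresponding moment of one summand, summed with the intensities. The $q$-th cumulant of $X(t)$ is therefore $\sum_b(\delta_{ab}-\alpha_a)^qF_{b,q}(t)$, plus fixed multiples of factorial moments of lower order. For $q=2$ the additional term is

$$\kappa t\sum_b\alpha_b\,\mathbb E(\delta_{ab}-\beta)^2=2\kappa t\sum_b\alpha_b(\delta_{ab}-\alpha_a)^2,$$

which gives (14). Each $F_{b,q}$ is increasing, so Karamata's Tauberian theorem [5] applied to (17) gives (15).

The same expansion bounds joint cumulants of order $q$, at times $O(\tau)$, by $O(\tau^{(q+1)/2})$. After division by $\tau^{3q/4}$ they vanish for $q\ge3$. Stationary increments and $\langle X(t)^2\rangle\sim K_2t^{3/2}$ give the covariance of fractional Brownian motion.

Finally, $\langle X(t)^2\rangle\le Ct^{3/2}$ for $t\ge1$. Kolmogorov's criterion thus gives tightness of the process interpolated between integer times. The interpolation error is bounded by the number of requests in a unit interval. This number has finite variance, so its maximum over $O(\tau)$ intervals is $o(\tau^{3/4})$ in probability. ∎

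The persistence has a simple origin. An agent that has just run out of a product is likely to run out again, and the probability of its doing so decays only as $t^{-1/2}$. Equation (15) also shows how fat tails disappear at long lags: the excess kurtosis decays as $K_4K_2^{-2}\,t^{-1/2}$.

Equation (14) gives the whole crossover of the effective exponent

$$H(t)=\tfrac12\,\frac{d\log\langle X(t)^2\rangle}{d\log t}.$$

It runs from $1/2$ at short lags to $3/4$ at long ones. If no share exceeds $1/2$, it lies strictly between these values at every lag.

To check the last statement, put $x=2\gamma_bt$ and $J(x)=x+\int_0^x(x-y)f(y)dy$. For $0<\alpha_b\le1/2$, the bracket in (14) is a nonnegative multiple of $x$ plus a positive multiple of $J(x)$. Since $J''=f>0$, we have $xJ'>J$. The identity $J'=e^{-x}I_0+2xf$, verified by differentiation, gives $(3J-2xJ')'=e^{-x}I_0>0$, so that $xJ'<3J/2$. In such markets a fit over a finite range of lags underestimates the true exponent.

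For further simulations of the model see Refs. [6,7], and for simulations of money competition in Yasutomi-type models see Ref. [8]. The closest analytical result that we know is in Ref. [7], which equates the steady demand for a product with its share of the unmet needs. This is the fixed point condition $r=p$ in (9), but there the probabilities of lacking a product were taken from simulation. That work also observed that scarce products come into demand.

Several of our tools are borrowed. The swaps connecting tables are those of Ref. [9], and the averaging method is standard [10]. The map $p\mapsto r$ is the growth transformation of Baum and Eagon [11]. Lorentzian polynomials were applied to counting tables in Ref. [12]. The exponent $3/4$ is known for occupation times of independent particles in one dimension [13,14]. What we add is the solution of the interacting market, including its memory feedback, and its reduction to such a particle system.

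In summary, the need and greed market is exactly solvable at long memory. Its stocks obey detailed balance, and its demand converges to the maximum of their partition function. This selects the scarcest product as money and gives a sharp monopoly threshold at every market size. In large, rich markets the shares are given by (11), and contested products fluctuate with $H=3/4$.

The main limitation is that the memory length is sent to infinity first, and we give no rate of convergence. The simulations of Ref. [3] used $N_{mem}=2N_{pr}$ and lie outside this regime, so we do not claim to have derived their fitted value. The regimes can differ: Theorem 3 includes two products, for which Ref. [1] found $H=0.5$. Production, consumption and the replacement of one money by another at finite memory are not treated here.

&nbsp;
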